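# Exact conductance of mesoscopic normal-superconducting junctions with spin orbit scattering in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the mean conductance of a disordered normal-superconducting (NS) junction in which time reversal and spin rotation symmetry are both broken. The calculation is exact within random matrix theory. It holds for any number of channels, any length and any interface, whether the superconductor is topologically trivial or not. We show that a generating function of the Andreev reflection eigenvalues obeys a closed linear equation, that of the annihilation reaction $A+A\to\emptyset$. For a thick wire the conductance is the partition function of a rigid rotor, restricted to odd angular momenta in the trivial phase and to even ones in the topological phase. The known quantum correction $+1/6$ is the second term in its expansion. We also find the correction for an arbitrary Schottky barrier and the decay in the localised regime. Finally we replace the wire by an isotropic conductor with arbitrary transmission eigenvalues, and obtain its mean conductance in closed form.

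## I. Introduction

Interference between electrons and Andreev reflected holes changes the conductance $G_{NS}=(2e^2/h)g$ of a mesoscopic NS junction from its classical value, so that $\langle g\rangle=g^{cl}+\delta g$. At zero bias part of this correction survives a magnetic field. Consider a wire with $N$ orbital channels, whose length is $s$ mean free paths. In the diffusive regime $1\ll s\ll N$, Brouwer and Beenakker found $\delta g=-1/3$ if spin is conserved [1]. Slevin, Pichard and Mello showed that the spin orbit interaction turns this into $\delta g=+1/6$ [2]. They called this case the Unitary II Ensemble; it is now known as class D [3]. They obtained $\delta g$ to first order in $s$ for a Schottky barrier of any transparency $\Gamma$, and to $O(N^0)$ at any $s$ for $\Gamma=1$.

It is difficult to go further because in a field $g$ depends on the eigenvectors of the transmission matrix. The zero field formula $g=\sum_i T_i^2/(2-T_i)^2$ [4], which involves only its eigenvalues, no longer applies. The average over eigenvectors has been carried out as an expansion in $1/N$ [1,2,5].

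Class D has since been studied closely, because the superconductor may carry a Majorana mode. Beenakker *et al.* solved the circular ensemble and showed that the topological dependence is nonperturbative there [6]. Pikulin *et al.* averaged the conductance exactly when all the $T_i$ are equal and the interface is ideal [7]. For a thick wire the local density of states is known through the localisation crossover [8]. We know of no exact result for the class D conductance of a wire, or for unequal $T_i$.

In this paper we solve both problems. With $n$ the number of channels including spin ($n=2N$ in Ref. [2]), we find

$$\langle g\rangle=\sum_{\ell=0}^{n-1}A_\ell^{S}\,\varphi_\ell . \tag{1.1}$$

The amplitudes $A^S_\ell$ depend only on the bare interface, and the factors $\varphi_\ell$ only on the normal region. For a wire $\varphi_\ell=e^{-\ell(\ell+1)s/n}$. For prescribed $T_i$, $\varphi_\ell$ is a normalised Legendre coefficient of a polynomial which interpolates the logarithm.

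Section II sets out the scattering theory, and Section III derives the closed equation on which everything rests. Section IV treats the wire, from the quasi-ballistic to the localised regime. Section V treats an arbitrary isotropic conductor. Two technical steps are left to the Appendices.

## II. Scattering theory for the NS junction

### A. The reflection matrix

We work at zero temperature and zero bias. With a suitable choice of phases, the unitary reflection matrix and the conductance are

$$\mathcal R=\begin{pmatrix} r& x^*\\ x& r^*\end{pmatrix},\qquad g=\operatorname{tr}x^\dagger x , \tag{2.1}$$

where $r=r_{ee}$ and $x=r_{he}$ are $n\times n$ matrices. We write $\det\mathcal R=(-1)^\nu$, with $\nu=0$ for a trivial and $\nu=1$ for a topological superconductor.

The group $K=U(n)\times U(n)$ of channel rotations acts by $r\to u_2ru_1^\dagger$, $x\to u_2^*xu_1^\dagger$. It brings any $\mathcal R$ to a block diagonal normal form [6,9], consisting of

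- $m=\lfloor (n-\nu)/2\rfloor$ two-channel blocks $r=\cos\alpha_i\,1_2$, $x=\sin\alpha_i\,\mathrm i\sigma_y$;
- $\nu$ one-channel blocks $r=0$, $x=1$;
- at most one one-channel block $r=1$, $x=0$.

The Andreev reflection eigenvalues are $R_i=\sin^2\alpha_i$. We collect them in the polynomial

$$\Phi(z)=z^\nu\prod_{i=1}^m(1-R_i+R_iz^2)=\sum_j p_jz^j ,\qquad g=\Phi'(1). \tag{2.2}$$

The $p_j$ form a probability distribution on the integers $0\le j\le n$ which have the parity of $\nu$.

A superscript $S$ will refer to the bare interface, which may be any matrix (2.1). For the singlet superconductor with a Schottky barrier of Ref. [2], $n=2N$, $\nu=0$ and

$$\Phi^S(z)=(1-R+Rz^2)^{N},\qquad R=\Gamma^2/(2-\Gamma)^2 . \tag{2.3}$$

### B. The normal region

It is enough to consider states whose hole amplitudes are the complex conjugates of their electron amplitudes. The incoming and outgoing electron amplitudes $a,b\in\mathbb C^n$ then satisfy

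$$b=ra+x^*a^* . \tag{2.4}$$

The pairs $(a,b)$ fill a real $2n$-dimensional subspace $V\subset\mathbb C^{2n}$ on which $|a|=|b|$. Such subspaces correspond one to one to the matrices (2.1). Adding a normal region with transfer matrix $M\in U(n,n)$ replaces $V$ by $MV$.

For a wire we use the local maximum entropy model [10], as in Ref. [2]. The wire is built from independent thin slices. Up to channel rotations, each has transfer matrix $\exp(\sqrt{\delta\tau}\,Y)$, where

$$Y=\begin{pmatrix}0&\xi^\dagger\\ \xi&0\end{pmatrix}$$

and the entries of $\xi$ are independent complex Gaussians with $\langle|\xi_{cd}|^2\rangle=1$. The normalisation $\langle\sum_i T_i\rangle=n(1-s)+O(s^2)$ fixes

$$\tau=s/n .$$

Let $D$ denote the derivative along the flow $V\to e^{tY}V$. For every smooth $K$-invariant function $F$,

$$\frac{d\langle F\rangle}{d\tau}=\langle\mathcal LF\rangle,\qquad \mathcal L=\tfrac12\langle D^2\rangle_\xi . \tag{2.5}$$

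The flow is $Da=\xi^\dagger b$, $Db=\xi a$. Differentiating (2.4) gives

$$Dr=\xi-r\xi^\dagger r-x^*\xi^Tx,\qquad Dx=-x\xi^\dagger r-r^*\xi^Tx . \tag{2.6}$$

## III. A closed equation for the generating function

### A. Representation by two-forms

We regard the components of $a$ and $b$ as linear forms on $V$, and abbreviate $u\wedge v^*=\sum_cu_c\wedge v_c^*$. Define the two-forms

$$\Omega_+=\mathrm i\,a\wedge a^*,\quad \Omega_-=\mathrm i\,b\wedge b^*,\quad \sigma=\Omega_++\Omega_-,\quad \omega=\Omega_+-\Omega_- ,$$

and put $\eta=\frac12(\sigma+z\omega)$. Two-forms commute, and their $n$th powers are multiples of the volume form of $V$. We claim that

$$\Phi(z)=\eta^n/W,\qquad W=\Omega_+^n . \tag{3.1}$$

Both sides are $K$-invariant and factorise over the blocks of the normal form. On a block with $b=a$ we have $\eta=\Omega_+$. On a block with $b=a^*$ we have $\eta=z\Omega_+$. On a two-channel block, $\Omega_-^2=\Omega_+^2$ and $\Omega_+\Omega_-=\cos2\alpha\;\Omega_+^2$, so that $\eta^2=[1-(1-z^2)\sin^2\alpha]\,\Omega_+^2$. This proves (3.1).

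When $V$ is replaced by $MV$ we may keep $V$ fixed and replace $(a,b)$ by $M(a,b)$ in these forms. Since $M\in U(n,n)$, the form $\omega$ does not change.

### B. The average over a slice

In this subsection brackets denote the average over $\xi$. The first derivatives are

$$D\Omega_\pm=D\eta=\chi\equiv \mathrm i\left[(\xi a)\wedge b^*+b\wedge(\xi a)^*\right],$$

$$DW=\lambda W,\qquad \lambda=\operatorname{tr}\xi^\dagger r+\text{c.c.}$$

Here $\lambda$ is the trace of the real linear map $a\mapsto Da$. Pairing $\xi$ with $\xi^*$ gives

$$\langle D\chi\rangle=2n\sigma,\qquad \langle\chi^2\rangle=-2\,\Omega_+\Omega_- . \tag{3.2}$$

Next, $\langle\lambda^2\rangle=2\operatorname{tr}r^\dagger r=2(n-g)$, while (2.6) gives $\langle D\lambda\rangle=2(n^2-g)$. The conductance cancels in the difference:

$$\langle\lambda^2-D\lambda\rangle=-2n(n-1). \tag{3.3}$$

For the cross term write $b=u+v$, with $u=ra$ and $v=x^*a^*$. Then

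$$\langle\lambda\chi\rangle=\mathrm i(u\wedge b^*+b\wedge u^*)=\Omega_-+\mathrm i(u\wedge u^*+v^*\wedge v)=\sigma . \tag{3.4}$$

The last step uses $r^\dagger r+x^\dagger x=1$.

Differentiating (3.1) twice, we have

$$W D^2\Phi=n\eta^{n-1}D\chi+n(n-1)\eta^{n-2}\chi^2-2n\eta^{n-1}\lambda\chi+\eta^n(\lambda^2-D\lambda).$$

With (3.2)–(3.4) this gives

$$W\,\mathcal L\Phi=n(n-1)\,\eta^{n-2}\left[\eta(\sigma-\eta)-\Omega_+\Omega_-\right].$$

Now $\eta(\sigma-\eta)=\frac14(\sigma^2-z^2\omega^2)$ and $\Omega_+\Omega_-=\frac14(\sigma^2-\omega^2)$, so the bracket equals $\frac14(1-z^2)\omega^2$. Since $\partial_z\eta=\omega/2$, we obtain

$$\boxed{\ \mathcal L\Phi=(1-z^2)\,\partial_z^2\Phi\ } \tag{3.5}$$

for every $n$ and both values of $\nu$.

### C. Interpretation and normal modes

In terms of the coefficients, (3.5) reads

$$\frac{d\langle p_j\rangle}{d\tau}=(j+2)(j+1)\langle p_{j+2}\rangle-j(j-1)\langle p_j\rangle .$$

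This is the master equation for $j$ particles which annihilate in pairs, a process solved in Ref. [11]. Length plays the part of time, and the conductance is the mean number of survivors. The topological invariant is the parity of that number. The Majorana mode is the last particle, which has no partner.

By (3.5), $\mathcal L$ acts on $\Phi'$ as the Legendre operator $\partial_z(1-z^2)\partial_z$. We therefore define

$$A_\ell=(\ell+\tfrac12)\int_{-1}^1\Phi'(z)P_\ell(z)\,dz ,$$

for which

$$g=\sum_{\ell=0}^{n-1}A_\ell,\qquad \mathcal LA_\ell=-\ell(\ell+1)A_\ell . \tag{3.6}$$

Only odd $\ell$ occur for $\nu=0$, and only even $\ell$ for $\nu=1$. In the latter case $A_0=1$. For the allowed $\ell$,

$$A_\ell=(2\ell+1)\sum_{j>\ell}p_jw_{j\ell},\qquad w_{j\ell}=\int_0^1jz^{j-1}P_\ell\,dz=\frac{j!}{(j-1-\ell)!!\,(j+\ell)!!}. \tag{3.7}$$

Note that $0<w_{j\ell}\le1$, and that $w_{j\ell}\to1$ as $j\to\infty$.

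## IV. The disordered wire

Equations (2.5) and (3.6) give, for any $n$, any $s$ and any interface,

$$\boxed{\ \langle g\rangle=\sum_{\ell=0}^{n-1}A_\ell^S\,e^{-\ell(\ell+1)s/n}\ } \tag{4.1}$$

All the $A^S_\ell$ are nonnegative. The mean conductance is therefore a completely monotone function of length. In this ensemble added disorder never raises it, so no trace of reflectionless tunnelling remains at any $N$ or $\Gamma$.

### A. Quasi-ballistic junction

By (3.5) the initial slope is $d\langle g\rangle/ds=-(2/n)\,\Phi^{S\prime\prime}(1)$. For the barrier (2.3) this is $-2nR^2+2R(2R-1)$. The first term is the slope of the classical conductance

$$g^{cl}=nR/q,\qquad q=1+2Rs .$$

The second gives $\delta g=2R(2R-1)s+O(s^2)$, in agreement with Table II of Ref. [2].

### B. Diffusive junction with a Schottky barrier

We now let $n\to\infty$ at fixed $s$ and $\Gamma$. Equation (4.1) can be written as

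$$\langle g\rangle=\int_{-1}^1 \mathcal K_\tau(z)\,\Phi^{S\prime}(z)\,dz,\qquad \mathcal K_\tau=\sum_{\ell\ge0}(\ell+\tfrac12)e^{-\ell(\ell+1)\tau}P_\ell .$$

The function $\mathcal K_\tau$ is $2\pi$ times the heat kernel of the unit sphere. Near $z=1$ it has the standard short time expansion [12]

$$\mathcal K_\tau(\cos\theta)=\frac{1}{2\tau}\Big(\frac{\theta}{\sin\theta}\Big)^{1/2}e^{-\theta^2/4\tau}\left[1+\frac\tau3+O(\tau\theta^2+\tau^2)\right],$$

and elsewhere it is exponentially small in $1/\tau$. We insert $\Phi^{S\prime}=nR\cos\theta\,(1-R\sin^2\theta)^{n/2-1}$ and put $t=\theta^2$. Laplace's method gives

$$\langle g\rangle=\frac{nR}{4\tau}\int_0^\infty dt\,e^{-qt/4\tau}\left[1+\frac\tau3+\Big(R-\frac7{12}\Big)t+nR\Big(\frac16-\frac R4\Big)t^2\right]+O(1/n).$$

The first term is $g^{cl}$. Using $nR\tau=(q-1)/2$ in the others, we find

$$\delta g=\frac{(q-1)\,[\,q(q+1)+12R-8\,]}{6q^3}+O(1/n). \tag{4.2}$$

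For $\Gamma=1$ this is $(4s^3+6s^2+6s)/3(1+2s)^3$, the result of Ref. [2]. For $s\ll1$ it reduces to that of Section IV A.

If $R<1/2$, that is $\Gamma<2(\sqrt2-1)$, the correction is negative in short wires. It changes sign once, at $2q=\sqrt{33-48R}-1$. For every barrier it tends to $+1/6$ when $Rs\gg1$.

### C. Crossover to localisation

Next let $n\to\infty$ at fixed $\tau$, for any sequence of interfaces with fixed $\nu$ and $g^S\to\infty$. The distribution $p^S_j$ has mean $g^S$ and variance $4\sum_i R_i(1-R_i)\le 2g^S$. Its weight therefore escapes to $j=\infty$, and (3.7) gives $A^S_\ell\to2\ell+1$ for the allowed $\ell$. Since $A_\ell^S\le 2\ell+1$, the limit may be taken term by term:

$$g_{\rm triv}=\sum_{\ell\ \rm odd}(2\ell+1)e^{-\ell(\ell+1)\tau},\qquad g_{\rm top}=\sum_{\ell\ \rm even}(2\ell+1)e^{-\ell(\ell+1)\tau}. \tag{4.3}$$

All dependence on the interface has disappeared, apart from $\nu$. These sums are the rotational partition functions of ortho- and para-hydrogen, without the nuclear spin weights.

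Their difference follows from Jacobi's product identity and its modular transformation:

$$g_{\rm top}-g_{\rm triv}=\prod_{k\ge1}(1-e^{-2k\tau})^3=e^{\tau/4}\Big(\frac\pi\tau\Big)^{3/2}\sum_{k\ge0}(-1)^k(2k+1)e^{-\pi^2(k+1/2)^2/\tau}. \tag{4.4}$$

A Majorana mode thus raises the mean conductance at every length. In the metallic regime it does so only by about $(2\pi g^{cl})^{3/2}e^{-\pi^2g^{cl}/2}$, where $g^{cl}=1/2\tau$.

The two phases consequently share one asymptotic series, which is half of Mulholland's series for the rotor [13]:

$$\langle g\rangle\sim\frac1{2\tau}+\frac16+\frac{\tau}{30}+\frac{2\tau^2}{315}+\dots \tag{4.5}$$

The first two terms are Ohm's law and the correction found in Ref. [2].

In the localised regime $\tau\gg1$,

$$g_{\rm triv}\simeq3e^{-2\tau},\qquad g_{\rm top}\simeq1+5e^{-6\tau}. \tag{4.6}$$

Between two normal contacts the same wire has a mean conductance proportional to $\tau^{-3/2}e^{-\tau/4}$ [14]. A trivial superconducting contact multiplies the decay rate by eight and removes the power law prefactor.

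The Legendre operator also occurs in the compact sector of the sigma model of Ref. [8]. There the two phases differ by the relative sign of the contributions from the two poles of a sphere. The parity rule in (4.3) has the same form.

## V. An arbitrary isotropic normal region

### A. The conductance formula

Let the normal region now have prescribed transmission eigenvalues $T_1,\dots,T_n\in(0,1]$. We assume only isotropy: its transfer matrix is $MU$, with $M$ fixed and $U$ uniformly distributed on $K$.

Put $y_i=2/T_i-1$. Let $\sum_{\ell=0}^{n-1}c_\ell(T)P_\ell(y)$ be the polynomial which agrees with $\ln\frac{1+y}2$ at $y_1,\dots,y_n$, derivatives being matched where points coincide. We shall show that

$$\int_K dU\,A_\ell(MUV)=\varphi_\ell(T)\,A_\ell(V), \tag{5.1}$$

where $\varphi_0=1$ and, for $1\le\ell\le n-1$,

$$\boxed{\ \varphi_\ell(T)=\frac{(-1)^{\ell+1}\ell(\ell+1)}{(2\ell+1)\,\kappa_\ell}\,c_\ell(T)\ },\qquad \kappa_\ell=\frac{n!\,(n-1)!}{(n-1-\ell)!\,(n+\ell)!}. \tag{5.2}$$

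Summation over $\ell$ gives (1.1). This is the class D counterpart, for the mean conductance, of the zero field formula of Ref. [4].

### B. Derivation

We use two standard facts about the symmetric space $K\backslash U(n,n)$ [15]. Its invariant differential operators commute. If $f$ is a joint eigenfunction of them, then $\int_K f(MU)\,dU=\varphi(M)f(1)$, where the spherical function $\varphi$ depends only on the eigenvalues.

These operators are given by $K$-invariant elements of the enveloping algebra. They act on $K$-invariant functions of $V$ through $f(M)=F(MV)$, and $\mathcal L$ is one of them. By (2.6) they map polynomials in the entries of $\mathcal R$ to polynomials.

Let $\mathcal D$ be any one of them. Since it commutes with $\mathcal L$, the function $\mathcal DA_\ell$ is a $K$-invariant polynomial eigenfunction of $\mathcal L$, with eigenvalue $-\ell(\ell+1)$. In Appendix A we show that every such function is a multiple of $A_\ell$. Hence $A_\ell$ is a joint eigenfunction. This proves (5.1), with $\varphi_\ell$ a spherical function independent of $V$ at fixed $\nu$. In Appendix B we identify this function by a special choice of $V$, and obtain (5.2).

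### C. Examples

For an ideal interface $\Phi^S=z^n$, so that $A^S_\ell=(2\ell+1)w_{n\ell}$ and $\nu$ is the parity of $n$. With two channels, for instance,

$$\langle g\rangle=2\,\frac{T_1T_2}{T_1-T_2}\ln\frac{T_1}{T_2}.$$

Table I lists the first few cases. When all $T_i=T$ the interpolant is a Taylor polynomial, and $\varphi_{n-1}=T^{n-1}$. The last column then reproduces Eq. (11) of Ref. [7], which was derived by a different method.

**Table I.** Mean conductance for an ideal interface.

| $n$ | $\langle g\rangle$ for any $T_i$ | $\varphi_{n-3}$ for $T_i=T$ | $\langle g\rangle$ for $T_i=T$ |
|---|---|---|---|
| 2 | $2\varphi_1$ | – | $2T$ |
| 3 | $1+2\varphi_2$ | $1$ | $1+2T^2$ |
| 4 | $(12\varphi_1+8\varphi_3)/5$ | $T(10-5T+T^2)/6$ | $2T(2-T+T^2)$ |
| 5 | $1+(20\varphi_2+8\varphi_4)/7$ | $T^2(21-14T+3T^2)/10$ | $1+2T^2(3-2T+T^2)$ |

Equation (5.1) may be iterated. For independent isotropic elements in series the averaged factors $\varphi_\ell$ simply multiply. A wire contributes $e^{-\ell(\ell+1)s/n}$. A chaotic cavity with two ideal $n$-channel contacts contributes $\kappa_\ell$, as shown in Appendix B. Any chain of such wires, cavities and mode-mixing barriers is therefore solved by (1.1).

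## VI. Conclusions

We have obtained the exact mean conductance of an NS junction with spin orbit scattering in a magnetic field. The two perturbative results of Ref. [2] for this ensemble are limits of the finite sum (4.1). The same sum gives the correction for an arbitrary barrier, the localised regime and the nonperturbative effect of a Majorana mode. Equations (1.1) and (5.2) extend it to every isotropic conductor.

The results assume zero bias, isotropy and complete breaking of both symmetries. The closed equation determines the averages of all elementary symmetric functions of the $R_i$. It does not give the variance of the conductance, which is quadratic in each $R_i$.

## Appendix A

Here we find all the $K$-invariant polynomial eigenfunctions of $\mathcal L$ at fixed $\nu$.

Restrict a $K$-invariant polynomial to the normal form. It becomes a trigonometric polynomial in the $\alpha_i$. It is unchanged by permutations, by $\alpha_i\to-\alpha_i$ and by $\alpha_i\to\alpha_i+\pi$, since all of these are produced by elements of $K$. It is therefore a symmetric polynomial in $R_1,\dots,R_m$.

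For distinct $R_i\in(0,1)$, first order perturbation theory and (2.6) give

$$DR_i=\tfrac12\operatorname{tr}_iD(x^\dagger x)=-2R_i\cos\alpha_i\,\operatorname{Re}\operatorname{tr}_i\xi ,$$

where $\operatorname{tr}_i$ is the trace over the $i$th block. Thus $\langle DR_i\,DR_k\rangle_\xi=4R_i^2(1-R_i)\delta_{ik}$, and

$$\mathcal L=\sum_i\left[2R_i^2(1-R_i)\,\partial_i^2+B_i\,\partial_i\right],\qquad \partial_i=\partial/\partial R_i. \tag{A1}$$

The drift $B_i$ follows from (3.5). Since $\Phi$ is of first degree in each $R_i$, that equation reads

$$\sum_i\frac{B_i\,\Phi}{1-R_i+R_iz^2}=-\Phi'' .$$

Letting $z^2\to1-1/R_i$, we find

$$B_i=-2(1+2\nu)R_i+8R_i(1-R_i)\sum_{k\ne i}\frac{R_k}{R_i-R_k}. \tag{A2}$$

The $R_i$ thus obey a closed scaling equation of their own, with repulsion exponent four.

Let $F$ be a symmetric polynomial of degree $d$ in $R_1$, with leading coefficient $F_d$. As $R_1\to\infty$ we have $B_1=O(R_1)$, and $B_i=O(1)$ for $i\neq1$. Hence

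$$\mathcal LF=-2d(d-1)F_dR_1^{d+1}+O(R_1^d).$$

An eigenfunction must therefore have $d\le1$. It then lies in the span of the elementary symmetric functions, which is the span of the $p_j$. By the triangular relation (3.7), this space has a basis made of the constant and the allowed $A_\ell$ with $\ell\ge1$. Their eigenvalues are distinct, which proves the assertion used in Section V B.

## Appendix B

**The spherical functions.** Let $Z_d\subset\mathbb C^{2n}$ be the complex subspace on which $b=a$ and only the first $d$ components of $a$ are nonzero. Let $\gamma_d(M)$ be the Gram determinant of the images under $M$ of an orthonormal basis of $Z_d$, with $\gamma_0=1$. Harish-Chandra's integral [15] and the formula of Berezin and Karpelevich, proved by Hoogenboom [16], together state that

$$\int_KdU\prod_{d=1}^n\left[\frac{\gamma_d(MU)}{\gamma_{d-1}(MU)}\right]^{\mu_d-n+d}=C_n\frac{\det[P_{\mu_d}(y_i)]}{\Delta(y)\,\Delta(\mu(\mu+1))}. \tag{B1}$$

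Here $P_\mu$ is the Legendre function, $\Delta$ is the Vandermonde product and $C_n$ depends only on $n$. Coinciding arguments are treated by continuity.

**A special interface.** Fix an allowed $\ell\ge1$ and put $j=\ell+1$. Let $V_\alpha$ be the normal form with $b=a$ in the first $n-j$ channels, followed by $(j-\nu)/2$ blocks of angle $\alpha$, and then the $\nu$ block with $x=1$.

On $V_\alpha$ the invariant form $\omega$ involves only the last $j$ channels, so $\omega^{j+1}=0$. By (3.1), $\Phi(MV_\alpha)$ has degree at most $j$ for every $M$. By (3.7), $A_\ell$ is then a fixed multiple of

$$p_j=2^{-n}\binom nj\,\frac{\omega^j\sigma^{n-j}}{W} .$$

In this product only the restriction of $\sigma$ to $Z_{n-j}$ contributes. Its top power is proportional to $\gamma_{n-j}(M)$. Writing $W_\alpha(M)$ for the volume form $W$ on $V_\alpha$, we have

$$\frac{A_\ell(MV_\alpha)}{A_\ell(V_\alpha)}=\frac{p_j(MV_\alpha)}{p_j(V_\alpha)}=\gamma_{n-j}(M)\,\frac{W_\alpha(1)}{W_\alpha(M)} .$$

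At $\alpha=0$ the formula for $p_j$ holds with $j$ replaced by $\nu$, and $p_\nu(MV_0)=1$. Hence $W_0(M)/W_0(1)=\gamma_{n-\nu}(M)$. We now apply (5.1) to $V_\alpha$ and let $\alpha\to0$. The convergence is uniform on the compact group $K$, and so

$$\varphi_\ell=\int_KdU\,\frac{\gamma_{n-j}(MU)}{\gamma_{n-\nu}(MU)} .$$

This is (B1) with

$$\mu=(n-1,\dots,\ell+1,\ \ell-1,\dots,0,\ \nu-1).$$

The right side of (B1) is unchanged by $\mu_n\to-1-\mu_n$. For either $\nu$, therefore, the index $\ell$ is missing and the index $0$ occurs twice. In the limit the repeated row becomes $\partial_\mu P_\mu(y)|_{\mu=0}=\ln\frac{1+y}2$. By Cramer's rule, $\varphi_\ell$ is a constant multiple of $c_\ell(T)$.

**Normalisation.** The constant is fixed by $\varphi_\ell=1$ when all $T_i=1$. The interpolant is then $I=-\sum_{k=1}^{n-1}\zeta^k/k$, with $\zeta=(1-y)/2$. It satisfies

$$\partial_y(1-y^2)\partial_yI=-1+n\zeta^{n-1},\qquad n\zeta^{n-1}=\sum_{\ell=0}^{n-1}(-1)^\ell(2\ell+1)\kappa_\ell P_\ell(y).$$

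Thus $-\ell(\ell+1)c_\ell=(-1)^\ell(2\ell+1)\kappa_\ell$ at this point, which gives (5.2).

**The chaotic cavity.** Here the $T_i$ have a density proportional to $\Delta(T)^2$ [14], and $\Delta(T)^2/\Delta(y)\propto\det[T_i^{\,n-1+k}]$ with $k=0,\dots,n-1$. By Andréief's identity, the average of (B1) is proportional to the determinant of the integrals

$$\int_0^1T^{n-1+k}P_{\mu_d}(2/T-1)\,dT=\frac{(n+k+\mu_d)!\,(n+k-1-\mu_d)!}{[(n+k)!]^2},$$

divided by $\Delta(\mu(\mu+1))$. Each integral is $(n+\mu_d)!\,(n-1-\mu_d)!$ times a polynomial of degree $k$ in $\mu_d(\mu_d+1)$. The Vandermonde product cancels, leaving a constant times $\prod_d(n+\mu_d)!\,(n-1-\mu_d)!$. The average is unity for $\mu=(n-1,\dots,0)$. Replacing the index $\ell$ by $0$ gives $\langle\varphi_\ell\rangle=\kappa_\ell$.
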